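\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of critical thresholds]{A short proof of the critical thresholds\\ in flocking hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 35Q35, 76N10}
\keywords{flocking, alignment, critical thresholds, particle paths, Picone identity.}

\begin{abstract}
We give a short proof of the theorems of Tadmor and Tan on the pressureless Euler equations with nonlocal alignment: strong solutions flock, and thresholds on the initial velocity gradient decide between global regularity and finite-time blow-up. Flocking follows from one application of Gronwall's inequality. Regularity follows from one identity for the linearized particle flow, which bounds the whole velocity gradient at once. The identity is the same for the Cucker--Smale and Motsch--Tadmor models and in every dimension, and it replaces the analysis of phase planes, spectral gaps and vorticity. We recover the original threshold curves. For the vacuum we use the known first integral of the one-dimensional Cucker--Smale model.
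\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Euler alignment system for a density $\rho(x,t)$ and a velocity $u(x,t)$,
\begin{subequations}\label{eq:main}
\begin{align}
\rho_t+\dv(\rho u)&=0,\qquad x\in\RR^n,\ t\ge0,\\
u_t+u\cdot\nabla u&=\int_{\RR^n}a(x,y)\big(u(y)-u(x)\big)\rho(y)\,dy.
\end{align}
\end{subequations}
It describes a crowd of agents, each steering towards a weighted mean of the velocities of the others. The weights are those of Cucker and Smale (CS) \cite{CS} or of Motsch and Tadmor (MT) \cite{MT},
\[
a(x,y)=\phi(|x-y|)\quad\text{(CS)},\qquad
a(x,y)=\frac{\phi(|x-y|)}{(\phi*\rho)(x,t)}\quad\text{(MT)}.
\]
The influence function $\phi$ is positive, non-increasing and Lipschitz, with $\phi(0)=1$. The initial density $\rho_0\in L^1_+(\RR^n)$ has compact support $K$ and mass $m>0$, and $u_0\in W^{1,\infty}(\RR^n)$. The MT model is unchanged when $\rho$ is multiplied by a constant, so for that model we take $m=1$. In both models, then,
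\begin{equation}\label{eq:ap}
a(x,y)\ge\phi(|x-y|),\qquad p(x,t):=\int a(x,y)\rho(y,t)\,dy\le m .
\end{equation}

Tadmor and Tan \cite{TT} proved that strong solutions of \eqref{eq:main} flock, and that in one and two dimensions their regularity is governed by critical thresholds. Their argument follows the Riccati equation for $\nabla u$ entry by entry, using majorant systems, separatrices and comparison principles. Later work has simplified parts of it, by different means for each part.

\textit{\#1. Flocking.} The standard proof differentiates the velocity diameter at an extremal pair of particles and then uses the Lyapunov functional of Ha and Liu \cite{HL}. A streamlined version, by projection on a fixed direction, is in \cite{HT}.

\textit{\#2. One dimension.} For the CS model, Carrillo, Choi, Tadmor and Tan \cite{CCTT} found the sharp threshold $u_0'+\phi*\rho_0\ge0$. It comes from a first integral, whose Lagrangian form is used in \cite{Le,LLST,CCT}. This argument is specific to one-dimensional motion and to the CS kernel.

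\textit{\#3. Several dimensions.} He and Tadmor \cite{HT} simplified the two-dimensional theory. They estimate the divergence, the spectral gap of the symmetric gradient and the vorticity in turn, once for each model. For symmetric kernels, Tadmor \cite{T1,T2} reached all dimensions with a threshold on the least eigenvalue of the symmetric gradient, again through the Riccati equation. Lagrangian approaches give global solutions for large coupling \cite{CCT} and breakdown criteria in all dimensions \cite{ChT}.

Our starting point is that an infinitesimal separation $z(t)$ between particles obeys a \emph{linear} equation, $z''+pz'=Qz$, in which flocking makes $Q$ exponentially small. For any scalar function $h(t)$, the quantity $E=\langle z,z'-hz\rangle$ satisfies
\begin{equation}\label{eq:picone}
E'+pE=|z'-hz|^2+\langle z,z''+pz'\rangle-(h'+h^2+ph)|z|^2 .
\end{equation}
If $h$ satisfies a scalar inequality which makes the right side non-negative, then $E\ge0$ persists. Particles cannot then approach each other faster than the damping acts, and one integration bounds all of $\nabla u$. This is the whole regularity argument, for both models and all $n$. No eigenvalue or entry of $\nabla u$ is tracked, and the rotation is absorbed by the square in \eqref{eq:picone}. We also shorten the proof of flocking, so that no diameter has to be differentiated.

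Identity \eqref{eq:picone} is the classical Legendre--Picone identity of Sturm theory; see \cite[Chapter XI]{Ha}. Our contribution is its use for \eqref{eq:main}. The threshold it produces is on the least eigenvalue of the symmetric gradient, as in \cite{T1,T2}, which is the closest earlier work. We do not claim to contain the thresholds of \cite{HT,T1,T2}. Nor do we improve on the first-integral proof for the one-dimensional CS model taken alone. We reproduce that proof to cover the vacuum.

Section \ref{sec:results} states the results. Flocking is proved in section \ref{sec:flock}, regularity in section \ref{sec:sub} and blow-up in section \ref{sec:super}. Section \ref{sec:vacuum} treats the vacuum. Section \ref{sec:TT} checks that all the main results of \cite{TT} follow, with their threshold curves. The proofs use only standard facts about ordinary differential equations and Lipschitz flows.

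\section{Statement of main results}\label{sec:results}

A \emph{strong solution} on $[0,T)$ is a solution with $\rho\in L^\infty([0,T);L^1)$ and $u\in L^\infty_{\rm loc}([0,T);W^{1,\infty})$. Its particle paths $X_\alpha(t)$ are defined by $X_\alpha'=u(X_\alpha,t)$, $X_\alpha(0)=\alpha$. The map $\alpha\mapsto X_\alpha(t)$ is bi-Lipschitz and carries $\rho_0$ to $\rho(\cdot,t)$. Matrices are measured in the operator norm.

\subsection{Flocking}
Let $S(t)$ be the diameter of $\supp\rho(\cdot,t)$, and $V(t)$ the diameter of the set of velocities on it. We assume that their initial values satisfy
\begin{equation}\label{eq:H}\tag{H}
m\int_{S_0}^\infty\phi(r)\,dr>V_0,
\end{equation}
which is automatic when $\int^\infty\phi=\infty$. Define $D\ge S_0$ and $G>0$ by
\[
m\int_{S_0}^D\phi(r)\,dr=V_0,\qquad G:=m\phi(D).
\]

\begin{thm}[Flocking with fast alignment]\label{thm:flock}
Every strong solution of the CS or MT model satisfies $S(t)\le D$ and $V(t)\le V_0e^{-Gt}$.
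\end{thm}

\subsection{Critical thresholds on the support of the density}
The two models enter only through the constants
\[
(\gamma,C):=\begin{cases}(G,\ m\Lip\phi)&\text{CS model},\\ (1,\ \Lip\phi/\phi(D))&\text{MT model}.\end{cases}
\]
Note that $G\le\gamma\le m$. We write $c(t):=CV_0e^{-Gt}$.

\begin{defn}[Barriers]
A \emph{sub-critical barrier} is a locally Lipschitz function $h\ge-\gamma$ on $[0,\infty)$ such that, almost everywhere,
\begin{equation}\label{eq:h}
h'+h^2+ph+c\le0\qquad\text{for all }p\in[\gamma,m].
\end{equation}
A \emph{super-critical barrier} is a locally Lipschitz function $g\le-m$ on $[0,\infty)$ such that $g'+g^2+mg-c\ge0$ almost everywhere.
\end{defn}

\begin{thm}[Critical thresholds]\label{thm:main}
Let $(\rho,u)$ be a strong solution of the CS or MT model on $[0,T)$. Let $\alpha\in K$ be a point where $u_0$ is differentiable, and set $M(t):=\nabla u(X_\alpha(t),t)$.
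\begin{enumerate}
\item[(i)] Let $n\ge1$ and let $h$ be a sub-critical barrier. If $\langle\xi,M(0)\xi\rangle\ge h(0)|\xi|^2$ for all $\xi\in\RR^n$, then
\[
|M(t)|\le|M(0)|+CV_0/G\qquad\text{for all }t<T.
\]
\item[(ii)] Let $n=1$ and let $g$ be a super-critical barrier. If $M(0)<g(0)$, then
\[
T\le T_0:=\frac1{g(0)-M(0)}\qquad\text{and}\qquad M(t)\le-\frac1{T_0-t}.
\]
\item[(iii)] Let $n=2$ and $\tr M(0)\le-m$. If $M_{12}(0)$ and $M_{21}(0)$ have the same sign and exceed $CV_0/G+\sqrt{m^2/2+CV_0}$ in modulus, then
\[
T\le T_0:=\frac4{|\tr M(0)|}\qquad\text{and}\qquad \tr M(t)\le-\frac4{T_0-t}.
\]
\end{enumerate}
\end{thm}

\begin{rem}[Explicit thresholds]\label{rem:explicit}
Put $\theta=e^{-Gt}$. If $4CV_0\le(\gamma+G)^2$, let $\kappa\in[0,\gamma]$ be the smaller root of $\kappa^2-(\gamma+G)\kappa+CV_0$. Then $h=-\gamma+\kappa\theta$ is a sub-critical barrier. Indeed $h\le0$, so the left side of \eqref{eq:h} is largest at $p=\gamma$, where it equals $\kappa^2\theta(\theta-1)\le0$. For the CS model this gives the threshold
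\[
h(0)=-\sqrt{m^2\phi^2(D)-mV_0\Lip\phi}
\]
in every dimension. Similarly $g=-m-\kappa_-\theta$, with $\kappa_-=CV_0/(m+G)$, is a super-critical barrier, since $g'+g^2+mg-c=\kappa_-^2\theta^2$. The implicitly defined curves of \cite{TT} also give barriers; see section \ref{sec:TT}.
\end{rem}

\begin{rem}
Parts (ii) and (iii) concern one particle path, as does the blow-up argument of \cite{TT}. The divergence on that path tends to $-\infty$ at a time $T_c\le T_0$, unless the strong solution has already ended because of a singularity elsewhere.
\end{rem}

\subsection{Critical thresholds on the whole line}
The next theorem includes the vacuum and does not need \eqref{eq:H}. Its threshold is due to \cite{CCTT}.

\begin{thm}[1D Cucker--Smale model with vacuum]\label{thm:line}
Let $n=1$, $e_0:=u_0'+\phi*\rho_0$ and $L:=\max\{m,\|e_0\|_{L^\infty}\}$. The CS model has a unique maximal strong solution, on an interval $[0,T_c)$, and the following hold.
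\begin{enumerate}
\item[(i)] If $u_0$ is differentiable at $\alpha\in\RR$ and $e_0(\alpha)\ge0$, then $-m\le u_x(X_\alpha(t),t)\le L$ for all $t<T_c$.
\item[(ii)] If $e_0\ge0$ almost everywhere, then $T_c=\infty$ and $u\in L^\infty([0,\infty);W^{1,\infty}(\RR))$.
\item[(iii)] Otherwise $T_c<\infty$, and $\essinf_xu_x(x,t)\to-\infty$ as $t\uparrow T_c$.
\end{enumerate}
\end{thm}

\section{Strong solutions flock}\label{sec:flock}

Write $v_\alpha(t)=u(X_\alpha(t),t)$. Along particle paths, \eqref{eq:main} reads
\begin{equation}\label{eq:lag}
X_\alpha'=v_\alpha,\quad v_\alpha'=F(X_\alpha,v_\alpha,t),\qquad
F(x,v,t):=\int_Ka(x,X_\beta)(v_\beta-v)\rho_0(\beta)\,d\beta .
\end{equation}
By \eqref{eq:ap}, $v_\alpha'+mv_\alpha$ is $m$ times an average of velocities. Gronwall's inequality therefore gives the maximum principle $|v_\alpha(t)|\le\|u_0\|_{L^\infty}$. To prove flocking we remove from this average a part common to all particles. This is the idea behind the overlap estimates of \cite{MT2,TT}, used here in integral form.

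\begin{proof}[Proof of theorem \ref{thm:flock}]
Set $k(t):=m\phi(S(t))\le m$. For $\alpha\in K$,
\[
v_\alpha'+mv_\alpha=\phi(S)\int_Kv_\beta\rho_0\,d\beta
+\Big[\int_K\big(a(X_\alpha,X_\beta)-\phi(S)\big)v_\beta\rho_0\,d\beta+\big(m-p(X_\alpha,t)\big)v_\alpha\Big].
\]
The first term does not depend on $\alpha$. By \eqref{eq:ap} the weights in the bracket are non-negative, and they add up to $m-k$. So the bracket is $m-k$ times a point of the convex hull of $\{v_\beta:\beta\in K\}$, a set of diameter $V$. Subtracting the equations for two particles gives
\[
\big|\big(e^{mt}(v_\alpha-v_\beta)\big)'\big|\le(m-k)e^{mt}V,\qquad\alpha,\beta\in K.
\]
Integrate in time, take the supremum over $\alpha,\beta$, and apply Gronwall's inequality to $e^{mt}V$. The result is
\begin{equation}\label{eq:V}
V(t)\le V_0\exp\Big(-\int_0^tk\Big).
\end{equation}
Let $R(t)$ have the right side of \eqref{eq:V} as its derivative, with $R(0)=S_0$. Then $S\le R$, so $R''=-kR'\le-m\phi(R)R'$. Integrating, as in \cite{HL},
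\[
0\le R'(t)\le V_0-m\int_{S_0}^{R(t)}\phi=m\int_{R(t)}^D\phi .
\]
Hence $S\le R\le D$. Thus $k\ge G$, and \eqref{eq:V} gives the decay of $V$.
\end{proof}

\section{Sub-critical data keep the gradient bounded}\label{sec:sub}

\subsection{The linear equation along a particle path}

\begin{lem}\label{lem:F}
For $\alpha\in K$ and any $x\in\RR^n$,
\[
\gamma\le p(X_\alpha,t)\le m,\qquad |F(x,v_\alpha,t)-F(X_\alpha,v_\alpha,t)|\le c(t)\,|x-X_\alpha| .
\]
\end{lem}

\begin{proof}
Theorem \ref{thm:flock} gives $(\phi*\rho)(X_\alpha)\ge m\phi(D)$, and $p\equiv1$ in the MT model. This proves the first claim. For the second, consider
\[
I(w):=\int_K\big(\phi(|x-X_\beta|)-\phi(|X_\alpha-X_\beta|)\big)(v_\beta-w)\rho_0\,d\beta .
\]
If $w$ is an average of the velocities $v_\beta$, $\beta\in K$, then $|I(w)|\le mV\Lip\phi\,|x-X_\alpha|$. In the CS model the difference to be estimated is $I(v_\alpha)$. In the MT model $F(x,v,t)=\bar u(x)-v$, where $\bar u=\phi*(\rho u)/\phi*\rho$ is such an average, and the difference is $I(\bar u(x))/(\phi*\rho)(X_\alpha)$. Since $V\le V_0e^{-Gt}$, the claim follows in both cases.
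\end{proof}

The convolution of a bounded Lipschitz function with an $L^1$ function is $C^1$. So $F$ is $C^1$ in $(x,v)$, with locally bounded derivatives and $\nabla_vF=-pI$. We may therefore differentiate \eqref{eq:lag} with respect to $\alpha$ wherever $u_0$ is differentiable. The matrix $J:=\nabla_\alpha X_\alpha$ satisfies
\begin{equation}\label{eq:J}
J''+pJ'=QJ,\qquad J(0)=I,\quad J'(0)=M(0),
\end{equation}
where $p=p(X_\alpha,t)$ and $Q=\nabla_xF(X_\alpha,v_\alpha,t)$. For $\alpha\in K$, lemma \ref{lem:F} gives $\gamma\le p\le m$ and $|Q|\le c$. The flow is bi-Lipschitz, so $J$ is invertible. By the chain rule $M(t)$ exists and equals $J'J^{-1}$.

\subsection{The barrier lemma}

\begin{lem}\label{lem:key}
Let $h$ be a sub-critical barrier, let $\gamma\le p(t)\le m$, and set $P(t)=\int_0^tp$. Suppose that $z:[0,T)\to\RR^n$ has a locally Lipschitz derivative, and that
\[
|z''+pz'|\le c|z|,\qquad z(0)\ne0,\qquad\langle z(0),z'(0)\rangle\ge h(0)|z(0)|^2 .
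\]
Then $e^P|z|$ is non-decreasing, and
\begin{equation}\label{eq:bound}
|z'(t)|\le\Big(\frac{|z'(0)|}{|z(0)|}+\frac{CV_0}G\Big)|z(t)| .
\end{equation}
\end{lem}

\begin{proof}
Differentiating $E=\langle z,z'\rangle-h|z|^2$ and completing the square gives \eqref{eq:picone}. Hence
\[
E'+pE\ge-(h'+h^2+ph+c)|z|^2\ge0,
\]
and $E$ stays non-negative. Thus $\langle z,z'\rangle\ge h|z|^2\ge-p|z|^2$, which says that $e^P|z|$ is non-decreasing. Since $|(e^Pz')'|\le c\,e^P|z|$, we conclude that
\[
e^{P(t)}|z'(t)|\le|z'(0)|+\int_0^tc\,e^P|z|
\le\Big(\frac{|z'(0)|}{|z(0)|}+\int_0^\infty c\Big)e^{P(t)}|z(t)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(i)]
By \eqref{eq:J}, the lemma applies to $z=J\xi$ for every $\xi\neq0$. Here $z'=Mz$, and $z(t)$ ranges over all nonzero vectors as $\xi$ does. So \eqref{eq:bound} is the required bound on $|M(t)|$.
\end{proof}

\begin{rem}[Existence on the support]
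The lemma also constructs solutions, with no need for a local theory of \eqref{eq:main}. For $\alpha\in K$, system \eqref{eq:lag} is a locally Lipschitz equation in $C(K;\RR^{2n})$, and its solution is global by the maximum principle. Theorem \ref{thm:flock} and lemma \ref{lem:F} used only \eqref{eq:lag}, so they apply to it. Suppose that
\[
\langle u_0(\alpha)-u_0(\beta),\alpha-\beta\rangle\ge h(0)|\alpha-\beta|^2\qquad\text{for all }\alpha,\beta\in K.
\]
For $\alpha\ne\beta$, the difference $z=X_\alpha-X_\beta$ satisfies
\[
z''+p(X_\beta,t)z'=F(X_\alpha,v_\alpha,t)-F(X_\beta,v_\alpha,t),
\]
so lemma \ref{lem:key} applies to it. Hence paths never meet, and $u(X_\alpha,t):=v_\alpha$ is well defined on the moving support for all time. Its Lipschitz constant is at most $\Lip u_0+CV_0/G$.
\end{rem}

\section{Super-critical data blow up}\label{sec:super}

By \eqref{eq:J}, the matrix $M=J'J^{-1}$ satisfies $M'=-M^2-pM+Q$.

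\begin{proof}[Proof of theorem \ref{thm:main}(ii)]
Put $y=g-M$. While $y>0$ we have $M<0$, so $M'\le-M^2-mM+c$ and
\[
y'\ge M^2-g^2+m(M-g)=y(y-2g-m)\ge y^2 .
\]
Hence $y$ stays positive, $T\le T_0=1/y(0)$, and $-M\ge y\ge1/(T_0-t)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(iii)]
As suggested in \cite{TT}, we show that the off-diagonal entries keep their sign. Write $d=\tr M$, $r=M_{12}$, $s=M_{21}$ and $b_*=\sqrt{m^2/2+CV_0}$. Since $\tr M^2\ge d^2/2+2rs$ and $-d^2/4-pd\le m^2$, we have
\[
d'\le-\tfrac14d^2+2(b_*^2-rs),\qquad r'=-(d+p)r+Q_{12},\qquad s'=-(d+p)s+Q_{21}.
\]
As long as $|r|,|s|>b_*$, we have $rs>b_*^2$ and hence $d'\le-d^2/4$. Then $d+p\le d(0)+m\le0$, so $|r|'\ge-c$ and $|r|\ge|r(0)|-CV_0/G>b_*$. The same holds for $s$. By continuity these bounds persist on $[0,T)$, and integrating $d'\le-d^2/4$ finishes the proof.
\end{proof}

\section{Strong solutions across the vacuum}\label{sec:vacuum}

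We use the first integral of \cite{CCTT}, in the Lagrangian form of \cite{Le,LLST}.

\begin{proof}[Proof of theorem \ref{thm:line}]
Let $\Psi(x)=\int_0^x\phi(|r|)\,dr$ and $\omega=u_0+\Psi*\rho_0$, so that $\omega'=e_0$. For the CS model, \eqref{eq:lag} is the time derivative of
\begin{equation}\label{eq:first}
X_\alpha'=\omega(\alpha)-\int_K\Psi(X_\alpha-X_\eta)\rho_0(\eta)\,d\eta,\qquad X_\alpha(0)=\alpha\in\RR,
\end{equation}
and the initial velocities agree. This is a globally Lipschitz equation for the bounded continuous function $\alpha\mapsto X_\alpha-\alpha$. So it has a unique global solution, which gives the paths of any strong solution. For $\alpha>\beta$, the gap $z=X_\alpha-X_\beta$ satisfies
\begin{equation}\label{eq:gap}
z'=\Delta-\bar pz,\qquad\Delta:=\omega(\alpha)-\omega(\beta)\le Lz(0),
\end{equation}
where $\bar p(t)\in[0,m]$ is the mean of $\int_K\phi(|x-X_\eta|)\rho_0\,d\eta$ over $x$ between the two particles. We bound $z'/z$, the difference quotient of the velocity.

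If $\Delta\ge0$, then $z\ge z(0)e^{-mt}+\frac\Delta m(1-e^{-mt})$. Hence $z>0$, $z\ge\Delta/L$, and
\begin{equation}\label{eq:good}
-m\le z'/z\le L .
\end{equation}
If $\Delta<0$, then $z$ vanishes at a finite time $t_{\alpha\beta}$. Solving \eqref{eq:gap} backwards from that time gives $|\Delta|\tau\le z\le|\Delta|\tau e^{m\tau}$, where $\tau=t_{\alpha\beta}-t>0$. Hence
\begin{equation}\label{eq:bad}
-m-1/\tau\le z'/z\le-e^{-m\tau}/\tau .
\end{equation}

Let $T_c=\inf t_{\alpha\beta}$, which is infinite exactly when $e_0\ge0$ almost everywhere. Since $u_0$ is Lipschitz, the upper bound in \eqref{eq:bad} at $t=0$ shows that $T_c>0$. For $t<T_c$ all the quotients $z'/z$ lie in $[-m-(T_c-t)^{-1},L]$. So $\alpha\mapsto X_\alpha(t)$ is a bi-Lipschitz bijection of $\RR$, and $u(X_\alpha,t):=X_\alpha'$ is Lipschitz. It is bounded by the maximum principle. Together with the image $\rho$ of $\rho_0$ under the flow, it is a strong solution on $[0,T_c)$. This proves (ii).

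If $T_c<\infty$, take pairs with $t_{\alpha\beta}\to T_c$ in \eqref{eq:bad}. This gives $\essinf u_x\le-e^{-m(T_c-t)}/(T_c-t)$, which proves (iii). Finally, dividing \eqref{eq:gap} by $\alpha-\beta$ and letting $\beta\to\alpha$ gives $J'=e_0(\alpha)-pJ$. The argument for \eqref{eq:good}, applied to this equation, proves (i).
\end{proof}

\section{The threshold curves of Tadmor and Tan}\label{sec:TT}

It remains to compare hypotheses with \cite{TT}, which we cite with its arXiv numbering. Its Theorem 2.1 is theorem \ref{thm:flock}. The other main results are stated in terms of $d_0:=\essinf_K\dv u_0$.

\subsection{One dimension}
The curves $\sigma_+\ge-\gamma$ and $\sigma_-\le-m$ of \cite[Theorem 5.1]{TT} start from $\sigma_+(0)=-\gamma$ and $\sigma_-(0)=-m$, and solve
\[
Gx\,\sigma_+'=\sigma_+^2+\max\{\gamma\sigma_+,m\sigma_+\}+Cx,\qquad
Gx\,\sigma_-'=\sigma_-^2+m\sigma_--Cx .
\]
These equations say that $h=\sigma_+(V_0e^{-Gt})$ and $g=\sigma_-(V_0e^{-Gt})$ satisfy the barrier inequalities. (If $\sigma_+$ becomes infinite before $x=V_0$, the sub-critical hypothesis is empty.) Thus theorem \ref{thm:main} gives a uniform bound for $u_x$ on the support when $d_0>\sigma_+(V_0)$, and blow-up when $d_0<\sigma_-(V_0)$. This is \cite[Theorem 2.2]{TT}.

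For the MT model, \cite{TT} uses $2C$ in place of $C$. A barrier for a larger $C$ is also a barrier for a smaller one, so both here and in two dimensions the same arguments give \cite[Theorem 2.6]{TT}.

\subsection{Two dimensions}
The second quantity used in \cite{TT} is
\[
B_0:=\esssup_K\max\big\{|\partial_1u_{01}-\partial_2u_{02}|,\ 2|\partial_1u_{02}|,\ 2|\partial_2u_{01}|\big\}.
\]
Almost everywhere on $K$, the least eigenvalue of the symmetric part of $\nabla u_0$ is at least $(d_0-\sqrt2B_0)/2$. So theorem \ref{thm:main}(i) applies whenever
\begin{equation}\label{eq:2D}
d_0-\sqrt2B_0\ge2h(0).
\end{equation}
With $h$ from remark \ref{rem:explicit}, it suffices that $d_0\ge h(0)$ and $B_0\le|h(0)|/\sqrt2$. This already gives thresholds of the form asserted in \cite[Theorem 2.5]{TT}.

Condition \eqref{eq:2D} also covers the particular curves of \cite[Theorem 5.6]{TT}, which depend on parameters $\delta,B>0$ with $\delta^2+2B^2\le\gamma^2$. By the construction of these curves,\footnote{See \cite[Lemma 5.4 and Proposition 5.5]{TT}. We use the property which defines the curve $\zeta$ in the proof of that lemma, since the closed formula printed for it omits a factor $\delta$.} the hypotheses of that theorem provide functions $\underline d(t)$ and $b(t)$ with $\underline d(0)\le d_0$, $b(0)=B_0$ and, for all $p\in[\gamma,m]$,
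\[
\underline d\ge\delta-\gamma,\quad\underline d'+\tfrac12\underline d^2+p\underline d+2c+B^2\le0,\qquad
0\le b\le B,\quad b'=-\delta b+2c .
\]
Set $h=(\underline d-\sqrt2b)/2$. Then $h\ge-\gamma$, \eqref{eq:2D} holds, and $h$ is a barrier because
\[
2(h'+h^2+ph+c)\le b^2-B^2-\sqrt2\big(2c+(\underline d+p-\delta)b\big)\le0 .
\]

The blow-up part of \cite[Theorem 2.5]{TT} assumes $d_0<\sigma_-(V_0)$ and sufficiently large off-diagonal entries. It follows from theorem \ref{thm:main}(iii), since $\sigma_-\le-m$.

\begin{rem}
The off-diagonal entries must have the same sign, as is required in the detailed statement \cite[Theorem 4.6]{TT}. They must also be larger than the explicit bound printed there. To see this take $\phi\equiv1$, for which that bound is zero and $J=I+\frac{1-e^{-mt}}mM(0)$. This matrix becomes singular only if $M(0)$ has a real eigenvalue below $-m$; see also \cite{ChT}. Let $M(0)$ have both diagonal entries equal to $-3m/4$. Its trace is below $-m$. Yet it has no such eigenvalue if its off-diagonal entries have opposite signs, or are both smaller than $m/4$ in modulus.
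\end{rem}

\subsection{The vacuum}
For every $x\in\RR$ we have $(\phi*\rho_0)(x)\ge m\phi(\dist(x,K)+D)$. Hence the hypothesis
\[
u_0'(x)\ge-\tfrac m2\phi\big(\dist(x,K)+D\big)
\]
of \cite[Theorem 2.3]{TT} implies $e_0(x)\ge0$, and theorem \ref{thm:line}(i) bounds $u_x$ in the vacuum. The other hypothesis of that theorem, on the oscillation of $u_0$, is not needed.

If in addition $d_0>\sigma_+(V_0)\ge-m\phi(D)$, then $e_0\ge0$ almost everywhere. The solution is then global by theorem \ref{thm:line}(ii), and it flocks by theorem \ref{thm:flock}. If instead $d_0<\sigma_-(V_0)\le-m$, then $e_0<0$ on a set of positive measure, and the solution blows up by theorem \ref{thm:line}(iii). This is \cite[Corollary 2.4]{TT}.

\begin{thebibliography}{99}

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi and E. Tadmor, \emph{Lagrangian formulation and Eulerian closure in alignment dynamics}, arXiv:2604.10253.

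\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with non-local forces}, Math. Models Methods Appl. Sci. 26 (2016), 185--206.

\bibitem{ChT} Y.-P. Choi and E. Tadmor, \emph{Finite-time breakdown of the Euler-alignment system for supercritical initial data}, arXiv:2607.08060.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HT} S. He and E. Tadmor, \emph{Global regularity of two-dimensional flocking hydrodynamics}, C. R. Acad. Sci. Paris, Ser. I 355 (2017), 795--805.

\bibitem{LLST} D. Lear, T. M. Leslie, R. Shvydkoy and E. Tadmor, \emph{Geometric structure of mass concentration sets for pressureless Euler alignment systems}, arXiv:2008.01049.

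\bibitem{Le} T. M. Leslie, \emph{On the Lagrangian trajectories for the one-dimensional Euler alignment model without vacuum velocity}, arXiv:1909.13349.

\bibitem{MT} S. Motsch and E. Tadmor, \emph{A new model for self-organized dynamics and its flocking behavior}, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{MT2} S. Motsch and E. Tadmor, \emph{Heterophilious dynamics enhances consensus}, SIAM Rev. 56 (2014), 577--621.

\bibitem{T1} E. Tadmor, \emph{On the mathematics of swarming: emergent behavior in alignment dynamics}, Notices Amer. Math. Soc. 68 (2021); arXiv:2102.09134.

\bibitem{T2} E. Tadmor, \emph{Entropy decrease and emergence of order in collective dynamics}, arXiv:2506.17635.

\bibitem{TT} E. Tadmor and C. Tan, \emph{Critical thresholds in flocking hydrodynamics with non-local alignment}, Phil. Trans. R. Soc. A 372 (2014), 20130401; arXiv:1403.0991.

\end{thebibliography}

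\end{document}
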